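\documentclass{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conj}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Ob}[1]{\overline{\mathcal{O}}_{#1}}
\newcommand{\tr}{^{\mathsf T}}
\DeclareMathOperator{\ch}{ch}

\title{Support Varieties of Tilting Modules for $GL_n$ in Every Characteristic}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\setcounter{tocdepth}{1}

\begin{abstract}
We determine the support variety of every indecomposable tilting module $T(\lambda)$ for $GL_n$ in every characteristic $p>0$. It is the closure of a single nilpotent orbit, whose Jordan type is the Greene--Kleitman shape of an explicit poset on the entries of $\lambda+\rho$. This proves a conjecture of Cooper, previously known for $p=2$ and for $p>n$. As a consequence, Humphreys' description of these varieties by affine Kazhdan--Lusztig cells holds in type $A$ with no bound on $p$. The proof adapts the stable windows of the dual affine Robinson--Schensted correspondence of Huang and Zhang: we iterate a periodic local rule on $\lambda+\rho$, show that it preserves the support variety, and read off the answer once it has stabilized.
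\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The indecomposable tilting modules $T(\lambda)$ of a reductive group $G$ in characteristic $p>0$ are among its most important representations, and among the hardest to compute. For $G=GL_n$, their characters encode the decomposition numbers of the symmetric groups. A coarser invariant of a $G$-module $M$ is its \emph{support variety} $\V(M)$, a closed union of nilpotent orbits that measures how far $M$ is from being projective over the first Frobenius kernel. Support varieties are compatible with tensor products, and they connect the representation theory of $G$ to the geometry of the nilpotent cone.

Humphreys \cite{humphreys} conjectured that, when $p$ is at least the Coxeter number $h$, the variety $\V(T(\lambda))$ is the closure of the orbit that Lusztig's bijection attaches to the Kazhdan--Lusztig cell of $\lambda$. The analogue for quantum groups was proved by Ostrik in type $A$ \cite{ostrik} and by Bezrukavnikov in general \cite{bezrukavnikov}. For $p>h$, the conjecture was proved by Hardesty in type $A$ \cite{hardesty}, by Achar, Hardesty and Riche for large $p$ \cite{AHR}, and by Achar and Hardesty in general \cite{AH}. These proofs work with regular weights, which do not exist when $p<h$. For $GL_n$, Cooper \cite{cooper} conjectured a formula valid for every $p$ and proved it for $p=2$. To our knowledge, his conjecture has remained open in the range $2<p\le n$. For a fixed odd prime, this range contains all but finitely many $n$.

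In affine type $A$, the cells are described by the affine Robinson--Schensted correspondence \cite{shi,CPY}. Huang and Zhang \cite{HZ} recently gave a dual construction of it, in which a local rule is applied to periodic data, one window after another. The increments from window to window change monotonically, so they are eventually constant. The limiting increment must be a partition, because otherwise one row would overtake another. This partition labels the two-sided cell.

In this paper, we apply that method to dominant weights and prove Cooper's conjecture. Regard $\lambda+\rho$ as a set of $n$ integers, ordered by $x\prec y$ if $y-x\ge p$, and let $\mu(\lambda)$ be the Greene--Kleitman antichain shape of this poset. We show that for all $n$, $p$ and $\lambda$,
\[
\V(T(\lambda))=\Ob{\mu(\lambda)},
\]
the closure of the orbit of nilpotent matrices of Jordan type $\mu(\lambda)$. Our local rule, which we call the \emph{sweep}, runs periodically through the residues modulo $p$. Each of its moves is realized by tensoring with the natural module, so it preserves the support variety. Under the sweep, $\lambda+\rho$ breaks up into antichains whose sizes are the parts of $\mu(\lambda)$, and at that point the support variety can be computed. No regular weights and no tilting character formula are needed.

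Several ingredients have earlier sources. Bounding the support from below by restriction to Levi subgroups, and from above by comparison with Weyl modules of singular highest weight, goes back to \cite{cooper,hardesty}. The moves of the sweep are the crystal operators of Misra and Miwa \cite{MM}, and their effect on tilting modules is due to Brundan and Kleshchev \cite{BK00}. The separation of clusters of different sizes by their speeds is familiar from the box-ball system \cite{TS} and from skew RSK dynamics \cite{IMS}.

The sections are arranged as follows. Section~\ref{sec:background} recalls the results that we use. Section~\ref{sec:sweep} defines the sweep, states the main theorem (Theorem~\ref{thm:main}) and gives examples, and Section~\ref{sec:proof} contains the proof. Section~\ref{sec:KL} restates the result in terms of Kazhdan--Lusztig cells (Theorem~\ref{thm:cells}). Section~\ref{sec:conj} records what we expect in other types.

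\section{Tilting Modules and Support Varieties}
\label{sec:background}

This section is expository. Throughout, $\Bbbk$ is an algebraically closed field of characteristic $p>0$, $G=GL_n(\Bbbk)$, and $E=\Bbbk^n$ is the natural module. Congruences are modulo $p$ unless we say otherwise. The transpose of a partition $\sigma$ is $\sigma\tr$.

\subsection{Weights as Sets}
We identify a dominant weight $\lambda=(\lambda_1\ge\dots\ge\lambda_n)$ with the set
\[
X=\{x_1>\dots>x_n\}\subset\Z,\qquad x_i=\lambda_i+n-i .
\]
We write $\nabla(X)$ for the dual Weyl module and $T(X)=T(\lambda)$ for the indecomposable tilting module of highest weight $\lambda$. The \emph{content} of $X$ is the multiset of residues of its elements. Put $\|X\|^2=\sum_{x\in X}x^2$. This quantity strictly increases along the dominance order.

We use the following standard facts; see \cite{donkin} and \cite[Chapters II.6 and II.E]{jantzenbook}.
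\begin{enumerate}
\item[(T1)] $T(X)$ has a filtration by modules $\nabla(Y)$ in which $\nabla(X)$ occurs once. Every other $Y$ that occurs has the same content as $X$ and is smaller in the dominance order, so $\|Y\|^2<\|X\|^2$.
\item[(T2)] Tensor products and direct summands of tilting modules are tilting. The module $T(-X)$ is isomorphic to $T(X)^*$ tensored with a power of the determinant.
\item[(T3)] If $L$ is a block diagonal Levi subgroup, then the indecomposable tilting $L$-module $T_L(\lambda)$ is a direct summand of $T(\lambda)|_L$.
\end{enumerate}

\subsection{Support Varieties}
A matrix $e\in\mathfrak{gl}_n$ with $e^p=0$ makes any finite dimensional $G$-module $M$ into a module over $\Bbbk[u]/(u^p)$, with $u$ acting as $e$. Define
\[
\V(M)=\{e\in\mathfrak{gl}_n : e^p=0\text{ and }M\text{ is not free over }\Bbbk[u]/(u^p)\}.
\]
This is a closed, conjugation invariant set, and it is identified with the cohomological support variety of $M$ over the first Frobenius kernel \cite{FP,SFB}. It has the following elementary properties.
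\begin{enumerate}
\item[(S1)] If $M'$ is a direct summand of $M\otimes N$, then $\V(M')\subseteq\V(M)$.
\item[(S2)] If $M$ has a filtration with sections $M_i$, then $\V(M)\subseteq\bigcup_i\V(M_i)$.
\end{enumerate}
We write $\Ob{\nu}$ for the closure of the set of nilpotent matrices of Jordan type $\nu$.

\begin{theorem}[Jantzen \cite{jantzen87}; see also \cite{NPV}]
\label{thm:weyl}
Let $\sigma$ be the partition formed by the multiplicities of the residues in the content of $X$. Then $\V(\nabla(X))=\Ob{\sigma\tr}$.
\end{theorem}

\subsection{The Greene--Kleitman Shape}
Order a finite set $X\subset\Z$ by
\[
x\prec y\iff y-x\ge p .
\]
A subset of $X$ is an antichain if and only if it lies in an interval of $p$ consecutive integers. In particular, the elements of an antichain have distinct residues. Let $a_k(X)$ be the largest size of a union of $k$ antichains, and let $c_k(X)$ be the largest size of a union of $k$ chains.

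\begin{theorem}[Greene \cite{greene}]
\label{thm:greene}
There is a partition $\mu=\mu(X)$ of $|X|$ such that $a_k(X)=\mu_1+\dots+\mu_k$ and $c_k(X)=\mu\tr_1+\dots+\mu\tr_k$ for all $k$.
\end{theorem}

We write $\mu(\lambda)=\mu(X)$ when $X$ corresponds to $\lambda$. A decomposition of $X$ into chains is the same thing as a root subsystem all of whose positive roots $\alpha$ satisfy $\langle\lambda+\rho,\alpha^\vee\rangle\ge p$. The sizes of the chains form a partition of $n$. Let $s(\lambda)$ be the least upper bound of all these partitions in the dominance order. Cooper's conjecture \cite{cooper} (see also \cite{hardesty}) states that
\[
\V(T(\lambda))=\Ob{s(\lambda)\tr}.
\]
By Theorem~\ref{thm:greene}, we have $s(\lambda)\tr=\mu(\lambda)$.

\subsection{The Signature Rule}
Fix $t\in\Z$. A \emph{$t$-slot} is a pair $\{x,x+1\}$ with $x\equiv t$. Relative to $X$, the slot has sign $+$ if only $x$ lies in $X$, and sign $-$ if only $x+1$ lies in $X$. Otherwise it is \emph{full} or \emph{empty}, and has no sign. The \emph{$t$-signature} of $X$ is the word of signs, read from the highest slot to the lowest. Pair its letters like parentheses, with $+$ opening and $-$ closing. Thus each pair consists of a $+$ and a lower $-$, and the unpaired letters read
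\[
-\cdots-\,+\cdots+ .
\]
If there is an unpaired $+$, let $f_tX$ be obtained from $X$ by replacing $x$ with $x+1$ in the highest such slot. This changes that $+$ to a $-$ and leaves the pairs as they were.

\begin{theorem}[Brundan--Kleshchev \cite{BK00}]
\label{thm:BK}
Suppose that $x\in X$, $x+1\notin X$ and $x\equiv t$, and let $X'=(X\setminus\{x\})\cup\{x+1\}$. Suppose that in the $t$-signature of $X$, every $+$ above the slot of $x$ is paired with a $-$ above the slot of $x$. Then $T(X')$ is a direct summand of $T(X)\otimes E$. In particular, $T(f_tX)$ is a direct summand of $T(X)\otimes E$ whenever $f_tX$ is defined.
\end{theorem}

\begin{remark}
This is the tilting form of Kleshchev's modular branching rule. After a twist by the determinant, $X$ and $X'$ correspond to partitions $\lambda\subset\kappa$. The slots with signs $+$ and $-$ correspond to addable and removable nodes, and the hypothesis says that $\kappa/\lambda$ is a normal node of $\kappa$. For large $N$, the multiplicity of $T(\kappa)$ in $T(\lambda)\otimes E$ equals the composition multiplicity of the simple module $L(\lambda\tr)$ in the restriction of $L(\kappa\tr)$ from $GL_N$ to $GL_{N-1}$ \cite{BK99}. That multiplicity is nonzero for a normal node \cite{kleshchev}.
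\end{remark}

\section{The Sweep of a Dominant Weight}
\label{sec:sweep}

The construction has two parts: a local rule that is applied periodically, and a division of the resulting sets into windows.

\subsection{The local rule}
\begin{definition}
Let $S_tX$ be obtained from $X$ by replacing $x$ with $x+1$ in every $t$-slot that carries an unpaired $+$. We say that these elements $x$ \emph{move}. The \emph{sweep} of $X$ is the sequence
\[
X^0=X,\qquad X^{t+1}=S_tX^t\quad(t=0,1,2,\dots).
\]
\end{definition}

Note that $S_tX=f_t^{\,b}X$, where $b\ge0$ is the number of unpaired letters $+$. The rule can also be stated with edge labels, as for a growth diagram. Read the $t$-slots from the bottom up, and label the gaps between them by nonnegative integers, starting with $0$. A slot with sign $-$ raises the label by one. A slot with sign $+$ lowers the label by one if the label is positive, and otherwise its element moves. Full and empty slots pass the label on.

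\subsection{Windows and the Main Theorem}
\begin{definition}
The \emph{bottom window} of a nonempty finite set $X\subset\Z$ is
\[
B_1(X)=X\cap[\min X,\ \min X+p-1].
\]
The \emph{windows} of $X$ are $B_1,B_2,\dots,B_r$, where $B_i$ is the bottom window of $X\setminus(B_1\cup\dots\cup B_{i-1})$. We call $X$ \emph{stable} if, for every $i$, no antichain in $B_i\cup\dots\cup B_r$ is larger than $B_i$.
\end{definition}

Every window is an antichain. For an arbitrary set $X$, the sizes of the windows need not even be weakly decreasing.

\begin{theorem}
\label{thm:main}
Let $n\ge1$, let $p$ be any prime, and let $X$ be a dominant weight of $GL_n$.
\begin{enumerate}
\item For all sufficiently large $t$, the set $X^t$ is stable, and the sizes of its windows are the parts of $\mu(X)$.
\item We have $\V(T(X))=\Ob{\mu(X)}$.
\end{enumerate}
In particular, Cooper's conjecture holds.
\end{theorem}

The same formula holds for $SL_n$, since its indecomposable tilting modules are the restrictions of the $T(X)$ and every nilpotent matrix lies in $\mathfrak{sl}_n$.

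\begin{corollary}
The support variety of $T(\lambda)$ is irreducible. Its dimension, which is the complexity of $T(\lambda)$ over the first Frobenius kernel, is $n^2-\sum_i(\mu(\lambda)\tr_i)^2$.
\end{corollary}

\begin{example}
Let $p=3$ and $\lambda=(4,2,2,2,1,0)$, so that $X=\{0,2,4,5,6,9\}$. The sweep begins as follows, with the windows separated by bars.
\[
\begin{array}{c|l|l}
t&X^t&t\text{-signature}\\ \hline
0&0\ 2\mid4\ 5\ 6\mid9&{+}{+}{-}{+}\\
1&1\ 2\mid4\ 5\ 6\mid10&{+}\\
2&1\ 2\mid4\ 5\ 6\mid11&{+}{+}\\
3&1\ 3\mid4\ 5\ 6\mid12&{+}{+}{-}\\
4&1\ 3\mid4\ 5\ 6\mid13&{+}{+}\\
5&2\ 3\ 4\mid5\ 6\mid14&
\end{array}
\]
At $t=0$ and at $t=3$, the element $6$ is paired and does not move. The set $X^5$ is stable, and $\V(T(\lambda))=\Ob{(3,2,1)}$.
\end{example}

\begin{example}
This example shows why the sweep is needed. Let $p=5$ and $X=\{0,2,3,4,5,6,8\}$, so that $T(X)$ is $\mathfrak{sl}_7$ tensored with the determinant. The set $X$ can be cut into antichains of sizes $(5,1,1)$, or of sizes $(4,3)$. The Levi restriction argument of Proposition~\ref{prop:lower} then shows that $\V(T(X))$ contains the reducible variety $\Ob{(5,1,1)}\cup\Ob{(4,3)}$. However, $\mu(X)=(5,2)$, and $X$ has no decomposition into antichains of these sizes. One step of the sweep gives the stable set $X^1=\{1,2,3,4,5\}\cup\{6,8\}$, which does.
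\end{example}

\section{Proof of Main Results}
\label{sec:proof}

We first show that the sweep changes neither side of the formula in Theorem~\ref{thm:main}(2).

\begin{lemma}
\label{lem:reflect}
If $X'=f_tX$, then $-X=f_{-t-1}(-X')$.
\end{lemma}

\begin{proof}
Negation carries $t$-slots to $(-t-1)$-slots, reverses their order, and exchanges the two signs. Hence it carries pairs to pairs. The slot changed by $f_t$ carries the lowest unpaired $-$ of $X'$, so its image carries the highest unpaired $+$ of $-X'$.
\end{proof}

\begin{lemma}
\label{lem:support-invariant}
If $X'=f_tX$, then $\V(T(X'))=\V(T(X))$.
\end{lemma}

\begin{proof}
Theorem~\ref{thm:BK} and (S1) give $\V(T(X'))\subseteq\V(T(X))$. By Lemma~\ref{lem:reflect}, they also give $\V(T(-X))\subseteq\V(T(-X'))$. A module is free over $\Bbbk[u]/(u^p)$ if and only if its dual is, and nilpotent matrices act by zero on powers of the determinant. Thus $\V(T(-Y))=\V(T(Y))$ for every $Y$ by (T2), and the reverse inclusion follows.
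\end{proof}

\begin{lemma}
\label{lem:shape-invariant}
If $X'=f_tX$, then $\mu(X')=\mu(X)$.
\end{lemma}

\begin{proof}
Negation preserves each $a_k$. By Lemma~\ref{lem:reflect}, it therefore suffices to prove that $a_k(X')\ge a_k(X)$.

Suppose that $f_t$ replaces $z$ with $z+1$. Choose $k$ intervals, each of $p$ consecutive integers, whose union $U$ contains $a_k(X)$ elements of $X$. By sliding overlapping intervals upward, we may assume that they are pairwise disjoint. If $z\notin U$ or $z+1\in U$, then $|U\cap X'|\ge|U\cap X|$ and we are done. So assume that $z\in U$ and $z+1\notin U$. Then $|U\cap X'|=a_k(X)-1$. The maximal interval of $U$ that contains $z$ has the form $[z-rp+1,z]$, and it is the union of $r$ of the chosen intervals.

Suppose first that $z-jp+1\notin X$ for some $1\le j\le r$. Shift the highest $j$ of these $r$ intervals up by one. This removes $z-jp+1\notin X'$ from $U$ and adds $z+1\in X'$. The new union contains $a_k(X)$ elements of $X'$.

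Suppose instead that $z-jp+1\in X$ for all $1\le j\le r$. Then each of the $r$ slots directly below that of $z$ is full or has sign $-$. If one of them had sign $-$, then the highest such slot would be paired with the slot of $z$, which is unpaired. So they are all full, and $z-rp\in X'$. Shift all $r$ intervals down by one. This removes $z\notin X'$ from $U$ and adds $z-rp$. Again the new union contains $a_k(X)$ elements of $X'$.
\end{proof}

We now turn to stabilization. We say that an antichain \emph{occupies} $t$ if it has an element congruent to $t$. If an antichain $B$ occupies $t$ but not $t+1$, let $B^+$ be obtained by raising that element by one. Otherwise let $B^+=B$. The value of $t$ will be clear from the context.

\begin{lemma}
\label{lem:bottom}
Let $B=B_1(X)$.
\begin{enumerate}
\item The set $B^+$ consists of the $|B|$ smallest elements of $S_tX$, and $B^+\subseteq B_1(S_tX)$.
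\item If $B$ occupies $t$, then $B^+$ occupies $t+1$ and $(S_tX)\setminus B^+=S_t(X\setminus B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $S_t$ moves only elements congruent to $t$, and it preserves their order among all elements. So the lemma is clear if $B$ does not occupy $t$.

Let $m=\min X$, and let $x\in B$ with $x\equiv t$. Since $x+1-p\le m$, all slots below that of $x$ are empty unless $x+1-p=m$. An element of $B$ congruent to $t+1$ can only be $x+1$ or $x+1-p$. This leaves three cases.

\emph{Case 1: $B$ does not occupy $t+1$.} Then $x+1-p\ne m$, so $x+1\le m+p-1$, and hence $x+1\notin X$. The signature of $X$ is the signature of $X\setminus B$ followed by one letter $+$, which belongs to $x$. This letter is unpaired, so $x$ moves.

\emph{Case 2: $x+1\in B$.} The slot of $x$ is full and all lower slots are empty. So $x$ does not move, and $X$ and $X\setminus B$ have the same signature.

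\emph{Case 3: $x+1-p=m$.} The lowest nonempty slot is $\{m-1,m\}$, and it has sign $-$. If $x+1\notin X$, then the signature of $X$ is that of $X\setminus B$ followed by the pair ${+}{-}$. If $x+1\in X$, then the slot of $x$ is full for $X$ and has sign $-$ for $X\setminus B$. The two signatures are then the same word, with the final $-$ placed in different slots. In both situations $x$ does not move.

In every case $B$ is carried to $B^+$, which lies in $[m,m+p-1]$ and occupies $t+1$. Moreover, an element of $X\setminus B$ carries an unpaired $+$ in $X$ if and only if it does so in $X\setminus B$. Both claims follow.
\end{proof}

The next lemma says that no antichain is forced to advance faster than it would as a bottom window. We write $\Sigma C$ for the sum of the elements of $C$.

\begin{lemma}
\label{lem:track}
Let $C\subseteq X$ be an antichain. Then $S_tX$ contains an antichain $C'$ with $|C'|=|C|$ for which one of the following holds.
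\begin{enumerate}
\item $C'$ occupies the same residues as $C$, and $\Sigma C'\le\Sigma C$.
\item $C$ occupies $t$ but not $t+1$, and $C'=C^+$.
\end{enumerate}
\end{lemma}

\begin{proof}
If no element of $C$ moves, take $C'=C$. Otherwise exactly one element $x\in C$ moves, and $x+1\notin X$.

If $x+1-p\notin C$, then $C$ does not occupy $t+1$, and every element of $C$ is at least $x+2-p$. So $C^+$ is an antichain, and (2) holds.

If $x+1-p\in C$, then the slot $\{x-p,x+1-p\}$ must be full, since otherwise it would be paired with the slot of $x$. Hence $x-p\in S_tX$. As $C\subseteq[x+1-p,x]$, the set $C'=(C\setminus\{x\})\cup\{x-p\}$ lies in $[x-p,x-1]$. It is an antichain satisfying (1).
\end{proof}

\begin{prop}
\label{prop:stabilize}
For every finite set $X\subset\Z$, the set $X^t$ is stable for all sufficiently large $t$.
\end{prop}

\begin{proof}
We use induction on $|X|$, allowing the sweep to begin at any time. The empty set is stable. Let $B^t=B_1(X^t)$. By Lemma~\ref{lem:bottom}(1), the size $|B^t|$ is weakly increasing. So there is a $t_0$ such that for $t\ge t_0$ we have $|B^t|=g$, a constant, and $B^{t+1}=(B^t)^+$.

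If $t\ge t_0$ and $B^t$ does not occupy $t$, then $B^{t+1}=B^t$. Hence $B^t$ occupies $t$ for some $t<t_0+p$, and by Lemma~\ref{lem:bottom}(2) it then does so for all later $t$. Increase $t_0$ so that this holds for all $t\ge t_0$. By Lemma~\ref{lem:bottom}(2) again, the sets $X^t\setminus B^t$ for $t\ge t_0$ form a sweep. By induction, they are eventually stable.

It remains to show that if $t_1\ge t_0$ and $C\subseteq X^{t_1}$ is an antichain of size $h\ge1$, then $h\le g$. Starting from $C^{t_1}=C$, use Lemma~\ref{lem:track} to choose antichains $C^t\subseteq X^t$ of size $h$ for all $t\ge t_1$.

Consider a \emph{round} of $p-1$ consecutive steps $s=t,t+1,\dots,t+p-2$, where $t\ge t_1$. For both sequences of antichains, step $s$ can change the occupancy only of the residues $s$ and $s+1$. Thus the residue $s+1$ is unaffected by the steps of the round that precede step $s$.

At step $s$, the sum $\Sigma B^s$ increases by one if $B^s$ does not occupy $s+1$, and is unchanged otherwise. Since $B^t$ occupies $t$, all its $p-g$ unoccupied residues are among $t+1,\dots,t+p-1$. So this sum increases by exactly $p-g$ during the round. The sum $\Sigma C^s$ can increase at step $s$ only by one, and only if $C^s$ does not occupy $s+1$. So it increases by at most $p-h$ during the round.

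After $k$ rounds, the mean of the bottom window has increased by $k(p-g)/g$, and the mean of the tracked antichain has increased by at most $k(p-h)/h$. On the other hand, for every $t\ge t_1$,
\[
\frac{\Sigma B^t}{g}\le\min X^t+p-1\le\frac{\Sigma C^t}{h}+p-1 .
\]
Letting $k\to\infty$ gives $(p-g)/g\le(p-h)/h$, that is, $h\le g$.
\end{proof}

\begin{lemma}
\label{lem:stable}
Let $X$ be stable, with windows $B_1,\dots,B_r$, and put $\nu_i=|B_i|$. Then $\nu$ is a partition with $\nu_1\le p$, and $X$ is the disjoint union of $\nu_1$ chains of sizes $\nu\tr_1,\nu\tr_2,\dots$. Moreover, $\mu(X)=\nu$.
\end{lemma}

\begin{proof}
Stability gives $\nu_i\ge\nu_{i+1}$, and an antichain has at most $p$ elements. Let $b_{i,j}$ be the $j$-th smallest element of $B_i$. For $j\le\nu_{i+1}$, the interval $[b_{i,j},b_{i+1,j}]$ contains $(\nu_i-j+1)+j=\nu_i+1$ elements of $B_i\cup B_{i+1}$. By stability they do not form an antichain, so $b_{i+1,j}-b_{i,j}\ge p$. Thus, for each $j$, the set $\{b_{i,j}:\nu_i\ge j\}$ is a chain of size $\nu\tr_j$.

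A union of $k$ antichains meets each of these chains in at most $k$ elements. Hence
\[
a_k(X)\le\sum_j\min(k,\nu\tr_j)=\nu_1+\dots+\nu_k ,
\]
and the first $k$ windows attain this bound.
\end{proof}

A stable set thus has decompositions into antichains and into chains whose shapes are transposes of each other. The first gives a lower bound on the support variety, and the second gives an upper bound.

\begin{prop}
\label{prop:lower}
Suppose that $X$ can be cut into antichains, each consisting of consecutive elements of $X$, whose sizes form the partition $\nu$. Then $\V(T(X))\supseteq\Ob{\nu}$.
\end{prop}

\begin{proof}
Let $\lambda$ correspond to $X$, and let $L$ be the block diagonal Levi subgroup whose blocks correspond to the antichains. For every positive root $\varepsilon_i-\varepsilon_j$ of $L$ we have $0<x_i-x_j<p$. So $\lambda$ lies in the lowest alcove for $L$. The Weyl module of $L$ with highest weight $\lambda$ is therefore simple \cite[II.5.6]{jantzenbook}, and hence equals $T_L(\lambda)$. By Weyl's formula,
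\[
\dim T_L(\lambda)=\prod\frac{x_i-x_j}{j-i},
\]
where the product runs over the positive roots of $L$. No numerator is divisible by $p$, so $p\nmid\dim T_L(\lambda)$.

Let $e$ be a regular nilpotent element of the Lie algebra of $L$. It has Jordan type $\nu$, and $e^p=0$ because $\nu_1\le p$. For this $e$, the module $T_L(\lambda)$ is not free over $\Bbbk[u]/(u^p)$, by its dimension. By (T3), neither is $T(X)$. Thus $e\in\V(T(X))$, and the claim follows because $\V(T(X))$ is closed and conjugation invariant.
\end{proof}

For the upper bound we work with characters. Let $R$ be the ring of symmetric Laurent polynomials in $z_1,\dots,z_n$ over $\Q$. For a sequence $x\in\Z^n$, put
\[
\chi(x)=\det(z_i^{x_j})\big/\det(z_i^{n-j}).
\]
This is an alternating function of $x$, and it is the character of $\nabla(X)$ when $x$ lists $X$ in decreasing order. These characters form a basis of $R$, and by (T1) so do the characters $\ch T(X)$. Let $R_c$ be the span of the $\chi(x)$ with content $c$. By (T1), the characters $\ch T(X)$ with $X$ of content $c$ form a basis of $R_c$. We call an ideal $K\subseteq R$ \emph{graded} if $K=\bigoplus_c(K\cap R_c)$.

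For a list $\Pi=((r_1,d_1),\dots,(r_m,d_m))$ of elements of $(\Z/p)\times\Z$, define a linear operator on $R$ by
\[
N_\Pi\,\chi(x)=\sum_\varphi\chi\Bigl(x+\sum_{i=1}^m d_i\,\varepsilon_{\varphi(i)}\Bigr).
\]
Here $\varphi$ runs over the injections $\{1,\dots,m\}\to\{1,\dots,n\}$ with $x_{\varphi(i)}\equiv r_i$ for all $i$. The right-hand side is alternating in $x$, so $N_\Pi$ is well defined. It does not depend on the order of the list. For $m=1$ we write $D_{r,d}=N_{((r,d))}$. These operators give the familiar action of the loop algebra of $\mathfrak{gl}_p$ on characters; compare \cite{CR}.

\begin{lemma}
\label{lem:operators}
Every graded ideal $K$ is preserved by every operator $N_\Pi$.
\end{lemma}

\begin{proof}
Apply $N_\Pi$ and then $D_{r,d}$. The coordinate changed by $D_{r,d}$ either is a new one, or is one of those changed by $N_\Pi$. Therefore
\begin{equation}
\label{eq:product}
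D_{r,d}N_\Pi=N_{\Pi,(r,d)}+\sum_{i\,:\,r_i+d_i\equiv r}N_{\Pi_i},
\end{equation}
where $\Pi_i$ is obtained from $\Pi$ by replacing $d_i$ with $d_i+d$. By induction on the length of the list, it suffices to treat the operators $D_{r,d}$.

Multiplication by $z_1^d+\dots+z_n^d$ is the operator $\sum_rD_{r,d}$, so this sum preserves $K$. Suppose that $d\not\equiv0$. Then $D_{r,d}$ changes the content by removing one copy of $r$ and adding one copy of $r+d$, and these changes are different for different $r$. Since $K$ is graded, each $D_{r,d}$ preserves $K$.

Suppose that $d\equiv0$. Then \eqref{eq:product} gives
\[
D_{r+1,d-1}D_{r,1}-D_{r,1}D_{r+1,d-1}=D_{r,d}-D_{r+1,d},
\]
and the left-hand side preserves $K$ by the previous case. So the sum of the $D_{r,d}$ and all their differences preserve $K$. As we are working over $\Q$, each $D_{r,d}$ preserves $K$.
\end{proof}

\begin{prop}
\label{prop:upper}
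Suppose that $X$ is the disjoint union of at most $p$ chains, whose sizes form the partition $\sigma$. Then $\V(T(X))\subseteq\Ob{\sigma\tr}$.
\end{prop}

\begin{proof}
Let $\mathcal I$ be the set of dominant weights $Z$ with $\V(T(Z))\subseteq\Ob{\sigma\tr}$, and let $K$ be the span of the characters $\ch T(Z)$ for $Z\in\mathcal I$. By (T2) and (S1), $K$ is an ideal. By (T1), it is graded.

Write the $r$-th chain as $x_{r,1}<\dots<x_{r,\sigma_r}$, where $1\le r\le\ell(\sigma)\le p$. Put
\[
y_{r,j}=r+jp,\qquad d_{r,j}=x_{r,j}-y_{r,j}.
\]
Since $x_{r,j+1}-x_{r,j}\ge p$, we have $d_{r,1}\le\dots\le d_{r,\sigma_r}$. Fix an order of the $n$ index pairs $(r,j)$, so that $x=(x_{r,j})$ and $y=(y_{r,j})$ are elements of $\Z^n$.

Let $c$ be the content of $y$. Its multiplicities are the parts of $\sigma$. By (T1), (S2) and Theorem~\ref{thm:weyl}, every dominant weight of content $c$ belongs to $\mathcal I$. Hence $R_c\subseteq K$, and in particular $\chi(y)\in K$.

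Let $\Pi$ be the list of the $n$ pairs $(r,d_{r,j})$. By Lemma~\ref{lem:operators}, the ideal $K$ contains
\[
N_\Pi\,\chi(y)=\sum_{\pi\in S_{\sigma_1}\times S_{\sigma_2}\times\cdots}\chi\bigl((y_{r,j}+d_{r,\pi_r(j)})_{r,j}\bigr).
\]
For each $r$, the numbers $y_{r,j}$ increase strictly with $j$ and the numbers $d_{r,j}$ increase weakly. By the rearrangement inequality,
\[
\sum_{r,j}(y_{r,j}+d_{r,\pi_r(j)})^2\le\sum_{r,j}(y_{r,j}+d_{r,j})^2=\|X\|^2 ,
\]
with equality only if $d_{r,\pi_r(j)}=d_{r,j}$ for all $r$ and $j$. In the case of equality, the corresponding term is $\chi(x)$ itself. Thus $N_\Pi\,\chi(y)$ is a nonzero multiple of $\ch\nabla(X)$ plus a combination of characters $\ch\nabla(Z)$ with $\|Z\|^2<\|X\|^2$.

By (T1), when this element of $K$ is expanded in the basis of tilting characters, the coefficient of $\ch T(X)$ is nonzero. But $K$ is spanned by the members of that basis indexed by $\mathcal I$. Therefore $X\in\mathcal I$.
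\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Each $X^t$ is obtained from $X$ by a sequence of operators $f_s$. By Lemmas~\ref{lem:support-invariant} and~\ref{lem:shape-invariant}, we have $\V(T(X^t))=\V(T(X))$ and $\mu(X^t)=\mu(X)$ for all $t$. For large $t$, the set $X^t$ is stable by Proposition~\ref{prop:stabilize}, and its window sizes are the parts of $\mu(X)$ by Lemma~\ref{lem:stable}. This proves (1).

Fix such a $t$. Proposition~\ref{prop:lower}, applied to the windows of $X^t$, gives $\V(T(X^t))\supseteq\Ob{\mu(X)}$. Proposition~\ref{prop:upper}, applied to the chains of Lemma~\ref{lem:stable}, gives $\V(T(X^t))\subseteq\Ob{\mu(X)}$. This proves (2).
\end{proof}

\section{Kazhdan--Lusztig Cells}
\label{sec:KL}

In this section we put Theorem~\ref{thm:main} in the form proposed by Humphreys. For $p\ge n$, the comparison of the two formulations appears in \cite{hardesty}.

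Let $w$ be an affine permutation, that is, a bijection of $\Z$ with $w(a+n)=w(a)+n$ and $\sum_{a=1}^n(w(a)-a)=0$. Let $d_k(w)$ be the largest size of a set of integers, pairwise incongruent modulo $n$, that is a union of $k$ subsets on each of which $w$ is decreasing. The differences $d_k(w)-d_{k-1}(w)$ form a partition $\sigma(w)$ of $n$. Its transpose is the shape of the tabloids attached to $w$ by the affine Robinson--Schensted correspondence \cite{shi,CPY}, and hence also by the dual correspondence \cite[Section 5]{HZ}.

\begin{theorem}[Shi \cite{shi}, Lusztig \cite{lusztig85,lusztig89}]
\label{thm:shi}
The two-sided cells of the affine symmetric group are the fibers of $w\mapsto\sigma(w)$. Lusztig's bijection sends the cell of $w$ to the nilpotent orbit of Jordan type $\sigma(w)\tr$.
\end{theorem}

Given a dominant weight $\lambda$, put $\xi_i=x_i+(n-i)/n$. For $i<j$ and $m\in\Z$, the difference $\xi_i-\xi_j$ is not an integer, and it exceeds $mp$ if and only if $x_i-x_j\ge mp$. So $\xi$ lies in the $p$-alcove whose lower closure contains $\lambda+\rho$. This makes sense even if the alcove contains no weights. The alcove corresponds to the affine permutation $w_\lambda$ determined by
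\[
w_\lambda(i+kn)<w_\lambda(j+ln)\iff kp-\xi_i<lp-\xi_j\qquad(1\le i,j\le n,\ \ k,l\in\Z).
\]
The other common convention replaces $w_\lambda$ by its inverse, which lies in the same two-sided cell.

\begin{lemma}
\label{lem:shi-shape}
We have $\sigma(w_\lambda)=\mu(\lambda)\tr$.
\end{lemma}

\begin{proof}
Suppose that $i+kn<j+ln$, so that $k\le l$. These two positions form an inversion of $w_\lambda$ if and only if $\xi_j-\xi_i>(l-k)p$. This inequality forces $j<i$, hence $k<l$, and hence $x_i\prec x_j$. So a set on which $w_\lambda$ is decreasing gives a chain in $X$ of the same size. Conversely, if $x_{i_1}\prec x_{i_2}\prec\cdots$ is a chain, then $w_\lambda$ is decreasing on the positions $i_1+n<i_2+2n<\cdots$. Therefore $d_k(w_\lambda)=c_k(X)$ for all $k$, and Theorem~\ref{thm:greene} gives the result.
\end{proof}

\begin{theorem}
\label{thm:cells}
For all $n$, $p$ and $\lambda$, the support variety of $T(\lambda)$ is the closure of the nilpotent orbit attached by Lusztig's bijection to the two-sided cell of $w_\lambda$.
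\end{theorem}

\begin{proof}
Combine Theorem~\ref{thm:main}, Theorem~\ref{thm:shi} and Lemma~\ref{lem:shi-shape}.
\end{proof}

In particular, Humphreys' conjecture holds in type $A$ in its boundary case $p=h$.

\section{Conjectural Extension to Other Types}
\label{sec:conj}

The statement of Theorem~\ref{thm:cells} makes sense for any root system. Our proof does not extend as it stands. The sweep is specific to type $A$, and Proposition~\ref{prop:lower} detects only orbits that are regular in a Levi subalgebra. We end with the natural extension of Humphreys' conjecture, which is known for $p>h$ by \cite{AH} and which we do not prove outside type $A$.

\begin{conj}
Let $G$ be simple and simply connected, and let $p$ be a good prime for $G$. For a dominant weight $\lambda$, let $w_\lambda$ be the element of the affine Weyl group whose $p$-alcove contains $\lambda+\rho$ in its lower closure. Then the support variety of $T(\lambda)$ is the closure of the nilpotent orbit attached to the two-sided cell of $w_\lambda$.
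\end{conj}

\end{document}
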